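# A thermal density functional for the full distribution of quantum work beyond linear response

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermal density-functional theory implies that the work statistics of a quenched many-body system is fixed by its equilibrium densities. Explicit schemes, however, have been limited to low moments or to weak driving. We present an explicit functional for the entire work distribution that uses static thermal densities only, and we bound its error at arbitrary quench amplitude. For a sudden quench $H\to H+V$ at inverse temperature $\beta$, its Wasserstein distance from the exact distribution is at most $7(\beta D)^{1/2}+3(D/\beta)^{1/4}$, where $D=\|[V,[V,H]]\|$. Both terms are optimal up to numerical constants. We extend the bound to finite-time protocols, where it is optimal up to a logarithm. For lattice fermions, the error bounds involve only the hopping amplitudes and the driving potential, so they hold uniformly in the interaction strength. For the linearly tilted Hubbard chain, the error vanishes as the chain grows. For slowly varying potentials, a local density approximation gives the exact scaled generating function of work.

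## I. Introduction

Density-functional theory (DFT) [1,2] and its thermal extension [3] describe interacting systems through their equilibrium densities. Quantum thermodynamics instead concerns nonequilibrium quantities, above all the probability distribution of work (PDW) defined by two energy measurements [4]. Connecting the two would make the PDW accessible for systems too large to diagonalize [5].

Palamara, Plastina, Sindona and D'Amico [6] showed that, for a sudden quench, the PDW and the distribution of entropy production are functionals of the thermal densities. They gave explicit forms for the mean work, for the mean entropy production of an infinitesimal quench, and for part of the second moment of work. The remaining part, $\Theta_2$, was approximated without an error bound. The functional for the whole distribution remained implicit, and finite-time protocols required an assumed extension of the Runge–Gross theorem.

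The same authors later obtained all work cumulants for finite-time protocols [7], using the response theory of Ref. [8]. That method is restricted to second order in the driving amplitude and needs a dynamical exchange-correlation kernel.

Two other results are close to ours. When the initial and final Hamiltonians commute, the cumulants of a sudden quench are known to be static susceptibilities [9]. Without commutativity, these susceptibilities are still the cumulants of a probability measure, by Stahl's proof [10] of the Bessis–Moussa–Villani conjecture [11]. Rey-Bellet [12] recently used this measure to study the robustness of expectation values, and compared its variance with that of the Born distribution.

Here we show that Stahl's measure approximates the true PDW for noncommuting Hamiltonians at any amplitude, and we determine the optimal order of the error. To our knowledge, no bound on the distance between these distributions was previously available.

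Section II defines the functional. Section III states the error bounds and their optimality. Section IV treats lattice fermions and rare fluctuations, and Sec. V applies the results to the Hubbard chains of Ref. [6]. Section VI concludes. The proofs are in Appendices A–E.

## II. Thermal {A}-functional for the distribution of work

### II.1 Thermal densities and work protocols

We set $\hbar=1$ and consider, on a finite-dimensional Hilbert space,

$$H[\lambda]=H_0+\sum_i\lambda_iA_i .$$

The thermal density $a_i^\beta[\lambda]$ is the average of the Hermitian operator $A_i$ in the Gibbs state of $H[\lambda]$. It equals $\partial\mathcal F/\partial\lambda_i$, where $\mathcal F$ is the free energy.

A protocol changes $\lambda^0$ into $\lambda^0+\delta\lambda$. We write

$$H=H[\lambda^0],\qquad V=\sum_i\delta\lambda_iA_i,\qquad H_f=H+V .$$

The initial state is $\rho=e^{-\beta H}/Z$. The Hamiltonian at time $t$ is $H+X(t)$, with $X=0$ for $t<0$ and $X=V$ for $t>\tau$. The function $X$ is piecewise continuously differentiable and may jump. Its propagator is $\mathcal U$. A sudden quench has $\tau=0$ and $\mathcal U=1$.

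The PDW $P$ is defined by [4]

$$\int e^{iuw}P(dw)=\mathrm{Tr}\big[\mathcal U^\dagger e^{iuH_f}\mathcal U e^{-iuH}\rho\big].\tag{1}$$

Its cumulant generating function is $K(s)=\ln\langle e^{-sw}\rangle$.

### II.2 The functional

From the equilibrium densities on the segment joining the initial and final parameters, define

$$K_{\rm dft}(s)=-\beta\int_0^{s/\beta}d\alpha\sum_i\delta\lambda_i\,a_i^\beta[\lambda^0+\alpha\,\delta\lambda],\qquad 0\le s\le\beta .\tag{2}$$

Since $a_i^\beta=\partial\mathcal F/\partial\lambda_i$, we have $e^{K_{\rm dft}(s)}=Z^{-1}\mathrm{Tr}\,e^{-\beta H-sV}$.

Stahl's theorem [10] states that, for Hermitian matrices $A$ and $B$, the function $s\mapsto\mathrm{Tr}\,e^{A-sB}$ is the Laplace transform of a positive measure supported in the convex hull of the spectrum of $B$. Hence there is a unique probability distribution $P_{\rm dft}$ such that

$$\int e^{-sw}P_{\rm dft}(dw)=e^{K_{\rm dft}(s)} .\tag{3}$$

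Equations (2) and (3) define our functional. It satisfies the Jarzynski equality exactly, because $K_{\rm dft}(\beta)=-\beta\Delta\mathcal F$. Its cumulants are

$$\kappa_n=(-\beta)^{1-n}\,\partial_\alpha^{\,n-1}\sum_i\delta\lambda_i\,a_i^\beta[\lambda^0+\alpha\,\delta\lambda]\Big|_{\alpha=0}.$$

The cases $n=1,2$ reproduce the mean work and the explicit part of the second moment in Ref. [6]. In particular, for a sudden quench $\Theta_2=\mathrm{Var}_P(w)-\kappa_2$.

## III. Accuracy of the functional

We measure errors by the Wasserstein distance

$$W_1(P,P')=\sup_f\Big|\int f\,dP-\int f\,dP'\Big|=\int|F_P(w)-F_{P'}(w)|\,dw .$$

Here $f$ ranges over real 1-Lipschitz functions, and $F_P$ is the cumulative distribution function. A bound on $W_1$ therefore controls all Lipschitz functions of the work at once. The entropy production is $\beta(w-\Delta\mathcal F)$, so each bound below, multiplied by $\beta$, also applies to its distribution.

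For Hermitian $B$ we define

$$\mathcal D(B)=\big\|[B,[B,H]]\big\| ,$$

the norm of the operator that appears in the $f$-sum rule.

### III.1 The sudden quench protocol

**Theorem 1.** *Let $H$ and $V$ be any Hermitian matrices, let $\beta>0$, and let $D>0$ satisfy $\mathcal D(V)\le D$. For the sudden quench,*

$$W_1(P,P_{\rm dft})\le\varepsilon:=7\,(\beta D)^{1/2}+3\,(D/\beta)^{1/4}.\tag{4}$$

There is no separate dependence on the dimension, on $\|H\|$ or on $\|V\|$. No gap or decay of correlations is assumed.

The proof passes through the Born distribution $\nu$ of $V$ in the state $\rho$. Appendix B compares $P$ with $\nu$, and Appendix C compares $\nu$ with $P_{\rm dft}$. The first step is needed because the identity $\langle w^n\rangle=\mathrm{Tr}\,\rho V^n$, stated in Ref. [6], holds in general only for $n\le2$. Indeed, Eq. (1) gives $\langle w^3\rangle=\mathrm{Tr}\,\rho V^3+\frac12\mathrm{Tr}\,\rho[V,[H,V]]$.

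### III.2 Finite-time protocols

Let $\Lambda$ be the total variation of $X(t)$ in operator norm, including jumps. For a monotone ramp, $\Lambda=\|V\|$.

**Theorem 2.** *Suppose that $[X(t),V]=0$ for all $t$, and that $\mathcal D(f(V))\le D$ for every real 1-Lipschitz $f$, with $D>0$. Let $\ell\ge\int_0^\tau\sqrt{\mathcal D(X(t))}\,dt$. Then*

$$W_1(P,P_{\rm dft})\le\varepsilon+\tau\ell\sqrt D+\Big(\frac{\ell^2}{2}+\frac{\ell}{\sqrt\beta}\Big)\Big[3+\ln\big(1+\Lambda^2\sqrt{\beta/D}\big)\Big].\tag{5}$$

The same static functional thus describes every protocol for which the right-hand side is small. No time-dependent density–potential map is used.

### III.3 Optimality

**Proposition 3.** *For every $\beta,D>0$ there is a sequence of sudden quenches with $\mathcal D(V)=D$ and*

$$\liminf W_1(P,P_{\rm dft})\ge\max\Big\{\tfrac1{40}(\beta D)^{1/2},\ \tfrac15(D/\beta)^{1/4}\Big\}.$$

*For every $\beta,D,\tau>0$ there is a sequence of linear ramps satisfying the hypotheses of Theorem 2, with $\ell=\tau\sqrt D/2$, for which*

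$$\liminf W_1(P,P_{\rm dft})\ge\max\Big\{\frac{\ell^2}{20},\ \frac{\ell}{4\sqrt\beta}\Big\}.$$

For these ramps $\tau\ell\sqrt D=2\ell^2$. Every term in Eqs. (4) and (5) is therefore necessary, apart from numerical constants and possibly the logarithm.

The examples, given in Appendix D, converge to harmonic oscillators. For those oscillators we also show that no other rule based on the densities in Eq. (2) can improve the order of Eq. (4).

## IV. Lattice fermions and rare fluctuations

### IV.1 Interaction-independent error bounds

Consider, on any finite graph,

$$H=-\sum_b\big(J_bh_b+J_b^*h_b^\dagger\big)+H_{\rm int}+\sum_iv_i^0n_i .\tag{6}$$

The index $b=(i,j,\sigma)$ labels a bond and a spin, and $h_b=c_{i\sigma}^\dagger c_{j\sigma}$. We require only that $H_{\rm int}$ commute with all site occupations $n_i$. This covers Hubbard, long-range Coulomb and spin-exchange interactions. The ensemble may be canonical or grand canonical.

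The drive is $X(t)=\sum_ix_i(t)n_i$, and $V=\sum_i\delta v_i\,n_i$. We write $\nabla_bx=x_i-x_j$.

For $X=\sum_ix_in_i$ and a 1-Lipschitz function $f$,

$$[f(X),[f(X),h_b]]=h_b\,\big(f(X+\nabla_bx)-f(X)\big)^2 .$$

This operator has norm at most $(\nabla_bx)^2$. It maps the subspace $(n_{i\sigma},n_{j\sigma})=(0,1)$ into the subspace $(1,0)$ and vanishes on the other three. Adding its adjoint therefore does not increase the norm, and

$$\mathcal D(f(X))\le\sum_b|J_b|(\nabla_bx)^2 .\tag{7}$$

Theorems 1 and 2 thus apply with

$$D=\sum_b|J_b|(\nabla_b\delta v)^2,\qquad \ell=\int_0^\tau\Big[\sum_b|J_b|\big(\nabla_bx(t)\big)^2\Big]^{1/2}dt .\tag{8}$$

Neither $H_{\rm int}$ nor $v^0$ appears. The small parameter is the gradient of the drive, and the initial potential may be arbitrarily rough.

### IV.2 The generating function

The distance $W_1$ does not resolve the exponentially rare events that dominate fluctuation relations. These are controlled by the following result, proved in Appendix E.

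**Theorem 4.** *For the Hamiltonian (6), any protocol and $0\le s\le\beta$, set $y_b=s(\beta-s)|\nabla_b\delta v|/(2\beta)$. With $D$ and $\ell$ as in Eq. (8),*

$$-\frac s2\big(\ell+\tau\sqrt D\big)^2\le K(s)-K_{\rm dft}(s)\le\sum_b|J_b|\Big[\beta\Big(\frac{\sinh y_b}{y_b}-1\Big)+2\tau\sinh y_b\Big].\tag{9}$$

Together with $\mathrm{Prob}(w\le w_0)\le e^{sw_0+K(s)}$, this bounds the probability of unusually large work extraction in terms of static densities.

For $\tau=0$, the order $s^2$ of Eq. (9) gives $0\le\Theta_2\le\beta D/12$. This special case also follows from Harris's inequality [13].

### IV.3 Local density approximation for the generating function

Consider the grand-canonical Hubbard model on $\{1,\dots,\mathcal L\}^d$. Let $v_i(t)=v(i/\mathcal L,t)$, where $v(\cdot,t)$ has a Lipschitz constant independent of $t$ and $\mathcal L$. The initial and final profiles, $v^0$ and $v^0+\delta v$, are fixed. Let $p(v)$ be the thermodynamic limit of $\ln Z$ per site in a constant potential $v$, with the chemical potential absorbed into $v$.

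**Corollary 5.** *If $\tau/\mathcal L\to0$, then for every interaction strength, every $\beta>0$ and $0\le s\le\beta$,*

$$\lim_{\mathcal L\to\infty}\frac{K(s)}{\mathcal L^d}=\int_{[0,1]^d}\Big[p\Big(v^0(r)+\frac s\beta\,\delta v(r)\Big)-p\big(v^0(r)\big)\Big]dr .\tag{10}$$

*Proof.* We have $D=O(\mathcal L^{d-2})$, $\ell^2=O(\tau^2\mathcal L^{d-2})$ and $y_b=O(1/\mathcal L)$. Equation (9) gives $K-K_{\rm dft}=o(\mathcal L^d)$.

The function $K_{\rm dft}$ is a difference of logarithms of equilibrium partition functions. In each, cut the lattice into cubes of side $R$ and make the potential constant on every cube. Since $|\ln\mathrm{Tr}\,e^{A}-\ln\mathrm{Tr}\,e^{B}|\le\|A-B\|$ for Hermitian $A,B$, this changes $\mathcal L^{-d}\ln Z$ by $O(1/R+R/\mathcal L)$. The partition function then factorizes, and its logarithm is a Riemann sum. Let $\mathcal L\to\infty$ and then $R\to\infty$. ∎

In this regime the homogeneous equation of state determines the scaled generating function at any amplitude, including at phase transitions.

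## V. A notable example: the inhomogeneous Hubbard chain

Reference [6] studied open Hubbard chains with $\mathcal L$ sites, hopping $J$ and interaction $U$, in the linear potential

$$v_i=v_0\Big[1-\frac{2(i-1)}{\mathcal L-1}\Big].$$

For a quench $v_0\to v_0+\delta v_0$, the sum in Eq. (8) has $2(\mathcal L-1)$ equal terms, and $D=8J\delta v_0^2/(\mathcal L-1)$. Theorem 1 gives

$$W_1(P,P_{\rm dft})\le7\Big(\frac{8\beta J\delta v_0^2}{\mathcal L-1}\Big)^{1/2}+3\Big(\frac{8J\delta v_0^2}{\beta(\mathcal L-1)}\Big)^{1/4}.\tag{11}$$

For any fixed amplitude and temperature, the error in the distribution of the *total* work vanishes as $\mathcal L\to\infty$, with no rescaling of $w$. The convergence is uniform in $U$, $v_0$ and the filling, so it covers the metallic, Mott and band-insulating regimes alike. By Theorem 2, it persists for monotone ramps with $\tau=o(\sqrt{\mathcal L}/\ln\mathcal L)$.

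Equation (11) is informative for long chains, whereas Eq. (9) is already accurate for short ones. Take $\mathcal L=16$ and $\beta J=1$, as in Ref. [6], with a sudden quench $\delta v_0=J$, twenty times the amplitude used there. Then $y_b\le1/60$, and

$$0\le K(s)-K_{\rm dft}(s)\le30\big[60\sinh(1/60)-1\big]<1.4\times10^{-3}$$

for all $0\le s\le\beta$, all $U$ and all $v_0$.

For the harmonic potential $v_i=\frac12v_0[i-(\mathcal L+1)/2]^2$, Eq. (8) gives $D=J\delta v_0^2\,\mathcal L(\mathcal L-1)(\mathcal L-2)/6$. With the usual trap scaling $\delta v_0\propto\mathcal L^{-2}$, this is again $O(1/\mathcal L)$.

These statements refer to exact thermal densities. Approximate Kohn–Sham densities $\tilde n_i$ change Eq. (2) by at most

$$s\,\max_i|\delta v_i|\,\max_\alpha\sum_i|n_i^\beta-\tilde n_i| .$$

The generating function is therefore stable under density errors. Recovering $P_{\rm dft}$ itself requires an inverse Laplace transform, for which we claim no such stability.

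## VI. Conclusions

We have given an explicit thermal density functional for the full distributions of work and entropy production, with error bounds valid at any driving amplitude. For sudden quenches the bound has the optimal order in the class of all finite quantum systems. For lattice fermions the bounds are independent of the interaction and extend to finite-time protocols.

The functional is accurate for slowly varying drives that end before particles can cross the system. For rapidly varying drives, such as the staggered potential of Ref. [7], $D$ is extensive and the bounds need not be small. Appendix D shows that, in general, reducing the error further requires information beyond the densities in Eq. (2).

## Appendix A: Two auxiliary estimates

We regard matrices as vectors with inner product $\langle Y,Y'\rangle=\mathrm{Tr}\,Y^\dagger Y'$, and denote Schatten norms by $\|\cdot\|_p$. Physical operators act by left multiplication. We put $\Omega=\rho^{1/2}$ and define the self-adjoint map $GY=[H,Y]$.

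**Lemma A1.** *Let $S$ be the unitary generated over a finite time by $\theta(t)H+X(t)$, with $\theta$ real, $X$ Hermitian, and both piecewise continuous. Suppose $\int\sqrt{\mathcal D(X(t))}\,dt\le\ell$. Put $\rho'=S\rho S^\dagger$ and $E=\mathrm{Tr}\,H(\rho'-\rho)$. Then, for every Hermitian $B$,*

$$0\le E\le\frac{\ell^2}2,\qquad \big|\mathrm{Tr}\,\rho'[B,H]\big|\le\ell\sqrt{\mathcal D(B)},\qquad \langle S\Omega,|G|S\Omega\rangle\le\frac{\ell^2}2+\frac{\ell}{\sqrt\beta}.$$

*Proof.* No unitary lowers the energy of a Gibbs state [14], so $E\ge0$. As in Bloch's argument against equilibrium currents [15], we also apply this fact to the boosted unitary $e^{-iaB}S$, with $a$ real. Taylor's theorem gives

$$e^{iaB}He^{-iaB}\le H+ia[B,H]+\tfrac12a^2\mathcal D(B).$$

Hence $0\le E+a\,\mathrm{Tr}\,\rho'\,i[B,H]+\frac12a^2\mathcal D(B)$ for every $a$, which implies

$$\big|\mathrm{Tr}\,\rho'[B,H]\big|^2\le2E\,\mathcal D(B).$$

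This holds at every intermediate time. Since $\dot E=\mathrm{Tr}\,\rho'\,i[X,H]$, we obtain $\frac d{dt}\sqrt{2E+\delta}\le\sqrt{\mathcal D(X)}$ for every $\delta>0$. Integrating and letting $\delta\to0$ proves the first two claims.

Let $q$ be the spectral distribution of $G$ in the vector $S\Omega$. Its mean is $E$, and

$$\int e^{-\beta x}q(dx)=Z^{-1}\mathrm{Tr}\,S^\dagger e^{-\beta H}S=1 .$$

Thus $q'=e^{-\beta x}q$ is a probability measure, and the relative entropy of $q$ with respect to $q'$ is $\beta E$. Write $x_-=\max(-x,0)$. As in Ref. [16], Pinsker's inequality gives

$$\beta\int x_-\,dq\le\int(e^{-\beta x}-1)_+\,dq\le\sqrt{\beta E/2}.$$

Therefore $\int|x|\,dq=E+2\int x_-\,dq\le E+\sqrt{2E/\beta}$, which proves the third claim. ∎

The second estimate is a standard consequence of Hölder's inequality. We write $\mathrm{Re}\,Q=(Q+Q^\dagger)/2$ and $\mathrm{Im}\,Q=(Q-Q^\dagger)/2i$.

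**Lemma A2.** *Let $Y'(\zeta)=-Q(\zeta)Y(\zeta)$ and $Y(0)=1$, with $Q$ continuous. For $1\le p<\infty$,*

$$\ln\|Y(1)\|_p\le\frac1p\int_0^1\ln\mathrm{Tr}\,e^{-p\,\mathrm{Re}\,Q(\zeta)}\,d\zeta .$$

*Proof.* The matrix $Y(1)$ is the limit of ordered products of the $n$ factors $e^{-\mathrm{Re}\,Q(k/n)/n}e^{-i\,\mathrm{Im}\,Q(k/n)/n}$. The $np$-norm of the $k$th factor is $(\mathrm{Tr}\,e^{-p\,\mathrm{Re}\,Q(k/n)})^{1/np}$. Apply Hölder's inequality and let $n\to\infty$. ∎

## Appendix B: From the work distribution to the Born distribution

We treat Theorems 1 and 2 together. A sudden quench corresponds to $\ell=0$ and $\Lambda=\|V\|$.

Put $\Psi=\mathcal U\Omega$. By Eq. (1), $P$ is the spectral distribution of $G+V$ in $\Psi$. Let $\nu_\tau$ be the spectral distribution of $V$ in $\Psi$. We interpolate between them with $\theta G+V$, for $0\le\theta\le1$.

**Step 1: an energy bound.** Consider

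$$\psi_r=e^{-ir(\theta G+V)}\Psi=e^{-ir(\theta H+V)}\,\mathcal U\,e^{ir\theta H}\,\Omega .$$

The unitary multiplying $\Omega$ satisfies Lemma A1 with $\ell$ replaced by $\ell+|r|\sqrt D$. Hence, for all real $r$,

$$\langle\psi_r,|G|\psi_r\rangle\le m_0+m_1|r|+\tfrac12Dr^2,\tag{B1}$$

where $m_0=\ell^2/2+\ell/\sqrt\beta$ and $m_1=\sqrt D\,(\ell+\beta^{-1/2})$.

**Step 2: a resolvent bound.** For $z=x+iy$ with $y>0$, let $R(z)=(z-\theta G-V)^{-1}$ and $g_\theta(z)=\langle\Psi,R(z)\Psi\rangle$. Then

$$\partial_\theta g_\theta(z)=\langle R(\bar z)\Psi,\,G\,R(z)\Psi\rangle .$$

We have $R(z)\Psi=-i\int_0^\infty e^{izr}\psi_r\,dr$. Plancherel's theorem and Eq. (B1) give

$$\int\big\||G|^{1/2}R(z)\Psi\big\|_2^2\,dx=2\pi\int_0^\infty e^{-2yr}\langle\psi_r,|G|\psi_r\rangle\,dr\le\pi M(y),$$

where

$$M(y)=\frac{m_0}{y}+\frac{m_1}{2y^2}+\frac{D}{4y^3}.$$

The same bound holds for $R(\bar z)\Psi=i\int_0^\infty e^{-i\bar zr}\psi_{-r}\,dr$. The Cauchy–Schwarz inequality and integration over $\theta$ yield

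$$\int|g_1(x+iy)-g_0(x+iy)|\,dx\le\pi M(y).\tag{B2}$$

**Step 3: smoothing.** Let $\Delta=F_P-F_{\nu_\tau}$, which has compact support. Let $\Delta_y=\Delta*C_y$, with the Poisson kernel $C_y(x)=y/[\pi(x^2+y^2)]$.

Integration by parts gives $g_1-g_0=-\int\Delta(w)(z-w)^{-2}dw$. It follows that $\partial_y\Delta_y=-\pi^{-1}\mathrm{Re}(g_1-g_0)$, and Eq. (B2) becomes $\|\partial_y\Delta_y\|_{L^1}\le M(y)$.

The kernel

$$k_y=C_y-y\,\partial_yC_y=\frac{2y^3}{\pi(x^2+y^2)^2}$$

is a probability density with first absolute moment $2y/\pi$. Convolution with it moves any distribution by at most $2y/\pi$ in $W_1$. Since $\Delta*k_y=\Delta_y-y\,\partial_y\Delta_y$, we obtain, for $y_1\ge y$,

$$W_1(P,\nu_\tau)\le\frac{4y}\pi+yM(y)+\int_y^{y_1}M(y')\,dy'+\|\Delta_{y_1}\|_{L^1}.\tag{B3}$$

**Step 4: the last term.** Since $\|\partial_xC_{y_1}\|_{L^1}=2/(\pi y_1)$,

$$\|\Delta_{y_1}\|_{L^1}\le\Big|\int\Delta\,dw\Big|+\frac2{\pi y_1}\int|w\,\Delta(w)|\,dw .$$

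The first term is the difference of the two means, namely $\langle\Psi,G\Psi\rangle\le\ell^2/2$.

Both distributions have second moment at most $\Lambda^2$. Indeed, $(G+V)\Psi=(H_f\mathcal U-\mathcal UH)\Omega$, while $\|\mathcal U^\dagger H_f\mathcal U-H\|\le\Lambda$ and $\|V\|\le\Lambda$. Bounding $|\Delta|$ by the sum of the two tail probabilities gives $\int|w\Delta|\,dw\le\Lambda^2$.

With $y_1=y+\Lambda^2/y$, Eq. (B3) becomes

$$W_1(P,\nu_\tau)\le\frac{6y}\pi+\frac{m_1}y+\frac{3D}{8y^2}+\frac{\ell^2}2+m_0\Big[1+\ln\Big(1+\frac{\Lambda^2}{y^2}\Big)\Big].$$

Choose $y=(D/\beta)^{1/4}$. Then $D/y^2=\sqrt{\beta D}$, and

$$m_1/y=y+\ell(\beta D)^{1/4}\le y+\tfrac12\ell^2+\tfrac12\sqrt{\beta D}.$$

Using $\ell^2\le2m_0$ and $1+6/\pi<3$, we conclude that

$$W_1(P,\nu_\tau)\le3(D/\beta)^{1/4}+\tfrac78\sqrt{\beta D}+m_0\Big[3+\ln\big(1+\Lambda^2\sqrt{\beta/D}\big)\Big].\tag{B4}$$

**Step 5: the change of the Born distribution.** For a sudden quench, $\nu_\tau=\nu$. Under the hypotheses of Theorem 2, $X(t)$ commutes with $f(V)$, so

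$$\frac d{dt}\mathrm{Tr}\,\rho(t)f(V)=\mathrm{Tr}\,\rho(t)\,i[H,f(V)] .$$

For 1-Lipschitz $f$, Lemma A1 bounds the modulus of this derivative by $\ell\sqrt D$. Hence

$$W_1(\nu_\tau,\nu)\le\tau\ell\sqrt D .\tag{B5}$$

## Appendix C: From the Born distribution to the functional

We prove that $\mathcal D(V)\le D$ implies

$$W_1(\nu,P_{\rm dft})\le6\sqrt{\beta D}.\tag{C1}$$

Theorems 1 and 2 then follow by adding Eqs. (B4), (B5) and (C1).

**Step 1: a factorization.** For real $u$, define

$$Y(u)=Z^{-1/2}e^{-iuV/2}e^{(-\beta H+iuV)/2}.$$

Then $Y(0)=\Omega$. Analytic continuation of Eq. (3) gives

$$\int e^{iuw}P_{\rm dft}(dw)=Z^{-1}\mathrm{Tr}\,e^{-\beta H+iuV}=\langle Y(-u),e^{iuV}Y(u)\rangle .\tag{C2}$$

**Step 2: derivatives of $Y$.** Let $H(\phi)=e^{-i\phi V}He^{i\phi V}$, so that $\|H''(\phi)\|\le D$. Differentiating $e^{-iu\zeta V/2}e^{\zeta(-\beta H+iuV)/2}$ with respect to $\zeta$ shows that $\sqrt Z\,Y(u)$ is the ordered exponential of Lemma A2 with

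$$Q(\zeta)=\tfrac\beta2H(\kappa u),\qquad\kappa=\zeta/2 .$$

For complex $z=a+ib$, define $Y(u;z)$ by replacing $H(\kappa u)$ with

$$H(\kappa u)+\kappa zH'(\kappa u)+\tfrac12\kappa^2z^2H''(\kappa u).$$

The function $Y(u;z)$ is entire in $z$ and agrees with $Y(u+z)$ through second order.

By Taylor's theorem, the Hermitian part of the replacement is at least

$$H(\kappa u+\kappa a)-\tfrac12\kappa^2\big(a^2+|a^2-b^2|\big)D\ \ge\ H(\kappa u+\kappa a)-\kappa^2|z|^2D .$$

Each $H(\phi)$ is unitarily equivalent to $H$, and $\int_0^1\kappa^2d\zeta=1/12$. Lemma A2 with $p=2$ therefore gives

$$\|Y(u;z)\|_2\le e^{\beta D|z|^2/24}.$$

Cauchy's estimates on the circles $|z|^2=12/(\beta D)$ and $|z|^2=24/(\beta D)$ now yield, for all real $u$,

$$\|Y\|_2\le1,\qquad\|Y'\|_2\le\gamma,\qquad\|Y''\|_2\le\gamma^2,\qquad\gamma:=\sqrt{e\beta D/12}.\tag{C3}$$

**Step 3: a localized kernel.** Put $F(u)=e^{-\gamma^2u^2/2}Y(u)$, and write $F(u)=\int e^{iu\xi}\Phi(\xi)\,d\xi$. Let $N^2=\sqrt\pi/\gamma$. The Gaussian factor and its first two derivatives have $L^2$ norms $N$, $N\gamma/\sqrt2$ and $\sqrt3N\gamma^2/2$. By Eq. (C3),

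$$\|F\|_{L^2}\le N,\qquad\|F'\|_{L^2}\le1.708\,N\gamma,\qquad\|F''\|_{L^2}\le3.281\,N\gamma^2 .$$

Apply the Cauchy–Schwarz inequality with weight $c^2+\xi^2$, optimize over $c$, and use Plancherel's theorem. This gives

$$I_0:=\int\|\Phi\|_2\,d\xi\le\big(\|F\|_{L^2}\|F'\|_{L^2}\big)^{1/2},$$

$$I_1:=\int|\xi|\,\|\Phi\|_2\,d\xi\le\big(\|F'\|_{L^2}\|F''\|_{L^2}\big)^{1/2}.$$

Consequently $2I_0I_1\le11\gamma$.

**Step 4: comparison.** Let $\tilde P$ be the convolution of $P_{\rm dft}$ with a centered Gaussian of variance $2\gamma^2$. Then $W_1(\tilde P,P_{\rm dft})\le2\gamma/\sqrt\pi$.

By Eq. (C2), the characteristic function of $\tilde P$ is $\langle F(-u),e^{iuV}F(u)\rangle$. Uniqueness of Fourier transforms of finite measures gives

$$\int f\,d\tilde P=\iint\langle\Phi(\xi'),f(V+\xi+\xi')\Phi(\xi)\rangle\,d\xi\,d\xi' .$$

This identity extends to Lipschitz $f$ because $I_1<\infty$.

Since $\int\Phi\,d\xi=\Omega$, replacing $f(V+\xi+\xi')$ by $f(V)$ turns the right-hand side into $\int f\,d\nu$. For 1-Lipschitz $f$, these two operators differ in norm by at most $|\xi|+|\xi'|$. Hence $W_1(\tilde P,\nu)\le2I_0I_1$, and

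$$W_1(\nu,P_{\rm dft})\le\big(11+2/\sqrt\pi\big)\gamma<6\sqrt{\beta D}.\qquad∎$$

## Appendix D: Bosons on two sites and optimality

Take a spin $S$, equivalent to $2S$ free bosons on two sites, with

$$H=\omega(S-S_x),\qquad V=gS_z,\qquad g^2=D/(\omega S),\qquad X(t)=\lambda(t)V .$$

In the eigenbasis of $S_z$, the entries of $[f(V),[f(V),H]]$ are bounded in modulus by the nonnegative entries of $\omega g^2S_x$. Thus $\mathcal D(f(V))\le D$ for 1-Lipschitz $f$, with equality for $f(x)=x$.

**The limit $S\to\infty$.** With $\vartheta=(\beta^2\omega^2+s^2g^2)^{1/2}$,

$$\mathrm{Tr}\,e^{-\beta H-sV}=e^{-\beta\omega S}\,\frac{\sinh[(S+\frac12)\vartheta]}{\sinh(\vartheta/2)} .$$

After division by $Z$, this tends to $\exp[s^2D/(2\beta\omega^2)]$ for all real $s$. So $P_{\rm dft}$ converges weakly to a centered Gaussian of variance $D/(\beta\omega^2)$.

In the eigenbasis of $H$, with $H|n\rangle=n\omega|n\rangle$,

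$$\langle n+1|V|n\rangle=\sqrt{\frac{D(n+1)}{2\omega}}\,\sqrt{1-\frac n{2S}} .$$

These elements increase to those of the oscillator operator $\sqrt{D/2\omega}\,(b+b^\dagger)$. The Dyson series on each $|n\rangle$ converges by domination, so the propagators converge strongly. The Gibbs states converge in trace norm. Hence $P$ converges weakly to the PDW of a forced oscillator.

That PDW is known [17]. It is supported on $\omega\mathbb Z-D/(2\omega^2)$ and satisfies

$$|\langle e^{iuw}\rangle|=\exp\big[-\eta\coth(\beta\omega/2)(1-\cos\omega u)\big],\qquad\eta=\frac D{2\omega^3}\Big|\int e^{i\omega t}d\lambda(t)\Big|^2 .$$

If $\eta=0$, it is concentrated at $w=-D/(2\omega^2)$. Since $W_1$ is lower semicontinuous under weak convergence, it suffices to bound the distance between the two limits.

**Sudden quench, quartic-root term.** Choose $\omega=(D/\beta)^{1/4}$, so that the Gaussian has standard deviation $\omega$. By Poisson summation, its density modulo $\omega$ is at least

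$$\omega^{-1}\Big(1-2\sum_{k\ge1}e^{-2\pi^2k^2}\Big)>0.99/\omega .$$

Use the distance to the lattice supporting $P$ as a test function. This gives $W_1\ge0.99\,\omega/4>\omega/5$.

**Sudden quench, square-root term.** If $\beta^3D\le16$, then $\sqrt{\beta D}\le2(D/\beta)^{1/4}$ and the previous choice suffices.

Otherwise take $\omega=2/\beta$ and $u=2/\sqrt{\beta D}$. Then $\omega u\le1$ and $\eta\,\omega^2u^2=1$. Since $1-\cos x\ge11x^2/24$ for $|x|\le1$, we find $|\langle e^{iuw}\rangle|\le e^{-3/5}$. The characteristic function of the Gaussian equals $e^{-1/2}$. Thus

$$W_1\ge\frac{e^{-1/2}-e^{-3/5}}u>\frac{\sqrt{\beta D}}{40}.$$

**Linear ramp.** Take $\lambda(t)=t/\tau$ and $\omega=2\pi/\tau$. Then $\eta=0$ and $\ell=\pi\sqrt D/\omega$. The distance between a point mass and a centered Gaussian is at least the displacement of the point. It is also at least the mean absolute value of the Gaussian. Hence

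$$W_1\ge\max\Big\{\frac D{2\omega^2},\sqrt{\frac{2D}{\pi\beta\omega^2}}\Big\}\ge\max\Big\{\frac{\ell^2}{20},\frac\ell{4\sqrt\beta}\Big\}.$$

This proves Proposition 3. ∎

**Other rules with the same input.** For the oscillator, the density in Eq. (2) is $\langle V\rangle_{H+\alpha V}=-\alpha D/\omega^2$. Sending $D$ and $\omega^2$ to zero at fixed ratio leaves this input unchanged. By Theorem 1 and lower semicontinuity, it also sends the sudden-quench PDW to $P_{\rm dft}$.

A rule using only this input must return one distribution for the whole family. By the triangle inequality, its worst error on the family is at least half of the lower bound in Proposition 3.

## Appendix E: Bounds on the generating function

At $s=0$ and $s=\beta$ we have $K=K_{\rm dft}$. Let $0<s<\beta$, and put $\alpha=s/\beta$, $H_\alpha=H+\alpha V$ and $Z_\alpha=\mathrm{Tr}\,e^{-\beta H_\alpha}$. Then

$$e^{K(s)-K_{\rm dft}(s)}=Z_\alpha^{-1}\,\mathrm{Tr}\big[\mathcal U^\dagger e^{-sH_f}\mathcal U\,e^{-(\beta-s)H}\big].\tag{E1}$$

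**Lower bound.** Put $B=\mathcal U^\dagger H_f\mathcal U-H_f$. By the Golden–Thompson inequality $\mathrm{Tr}\,e^Ae^{A'}\ge\mathrm{Tr}\,e^{A+A'}$ [18], the trace in Eq. (E1) is at least $\mathrm{Tr}\,e^{-\beta H_\alpha-sB}$. By the Peierls–Bogoliubov inequality, this is at least $Z_\alpha e^{-s\langle B\rangle_\alpha}$, where the average is taken in the Gibbs state of $H_\alpha$.

Apply Lemma A1 to $H_\alpha$ with the drive $X(t)-\alpha V$. By Eq. (7) and the triangle inequality, we may use $\ell_\alpha=\ell+\alpha\tau\sqrt D$. The average of $H_\alpha$ then increases by at most $\ell_\alpha^2/2$, and that of $V$ changes by at most $\tau\ell_\alpha\sqrt D$. Since $H_f=H_\alpha+(1-\alpha)V$,

$$\langle B\rangle_\alpha\le\tfrac12\ell_\alpha^2+(1-\alpha)\tau\ell_\alpha\sqrt D\le\tfrac12\big(\ell+\tau\sqrt D\big)^2 .$$

This is the lower bound in Eq. (9).

**Upper bound.** We use an imaginary gauge transformation, a device known from the theory of equilibrium correlations [19]. Put $\phi=s(\beta-s)/(2\beta)$ and

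$$B_1=e^{\phi V}e^{-sH_f}e^{\phi V},\qquad B_2=e^{-\phi V}e^{-(\beta-s)H}e^{-\phi V},\qquad\tilde{\mathcal U}=e^{-\phi V}\mathcal Ue^{\phi V}.$$

The trace in Eq. (E1) equals $\mathrm{Tr}[\tilde{\mathcal U}^\dagger B_1\tilde{\mathcal U}B_2]$. By Hölder's inequality, it is at most

$$\|\tilde{\mathcal U}\|^2\,\|B_1\|_{1/\alpha}\,\|B_2\|_{1/(1-\alpha)} .\tag{E2}$$

For real $a$, conjugation $e^{aV}(\cdot)e^{-aV}$ multiplies $h_b$ by $e^{a\nabla_b\delta v}$ and $h_b^\dagger$ by the inverse factor. It leaves the interaction and all potentials unchanged. Therefore

$$\mathrm{Re}\big(e^{aV}H_\alpha e^{-aV}\big)\ge H_\alpha-\sum_b|J_b|\big[\cosh(a\nabla_b\delta v)-1\big].\tag{E3}$$

Likewise, the anti-Hermitian part of $e^{-\phi V}(H+X(t))e^{\phi V}$ has norm at most $\sum_b|J_b|\sinh y_b$. This operator generates $\tilde{\mathcal U}$, so

$$\|\tilde{\mathcal U}\|\le\exp\Big(\tau\sum_b|J_b|\sinh y_b\Big).$$

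Next, differentiate $e^{(2\zeta-1)\phi V}e^{-\zeta sH_f}e^{\phi V}$ with respect to $\zeta$, and use $sH_f-2\phi V=sH_\alpha$. This shows that $B_1$ is the ordered exponential with

$$Q(\zeta)=s\,e^{(2\zeta-1)\phi V}H_\alpha\,e^{-(2\zeta-1)\phi V}.$$

Because $(\beta-s)H+2\phi V=(\beta-s)H_\alpha$, the same formula holds for $B_2$ with $(s,\phi)$ replaced by $(\beta-s,-\phi)$.

Finally, $\int_0^1\cosh[(2\zeta-1)y]\,d\zeta=\sinh y/y$. With $\Gamma=\beta\sum_b|J_b|(\sinh y_b/y_b-1)$, Lemma A2 and Eq. (E3) give

$$\|B_1\|_{1/\alpha}\le(Z_\alpha e^\Gamma)^\alpha,\qquad\|B_2\|_{1/(1-\alpha)}\le(Z_\alpha e^\Gamma)^{1-\alpha}.$$

Substituting these estimates into Eq. (E2) proves the upper bound in Eq. (9). ∎
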